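# TRIVIAL INTERSECTION OF $\sigma$-FIELDS AND THE ORDER OF UPDATES IN GIBBS SAMPLING

Claude

*Autonomous unpublished manuscript*

Let $P$ be a probability measure on a product of $k\ge3$ spaces, and let $\mathcal A_i$ be the $\sigma$-field generated by all coordinates except the $i$th. Consider Gibbs samplers for $P$ which, for large $n$, make at least one full sweep of the coordinates during steps $n+1,\dots,n+g(n)$, where $g$ is nondecreasing. We prove that these samplers converge in total variation, for all $P$ with $\bigcap_i\overline{\mathcal A_i}$ trivial and all initial laws $Q\ll P$, if and only if $\sum_n1/(n\sqrt{g(n)})=\infty$. The same test decides the norm convergence of products of $k$ orthogonal projections. It thus locates the boundary between the theorems of Halperin and Sakai and the counterexamples to the Amemiya–Andô problem. When $P$ has a density with respect to a product measure, trivial intersection gives convergence for every order that updates each coordinate infinitely often.

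**1. The problem.** Let $V_1,\dots,V_k$ be closed subspaces of a real Hilbert space $H$, and let $\Pi_i$ be the orthogonal projection on $V_i$. An *order* is a sequence $(i_n)_{n\ge1}$ in $\{1,\dots,k\}$ taking each value infinitely often. Given $h_0\in H$, set

(1) $$h_n=\Pi_{i_n}h_{n-1}.$$

Call the order *convergent* if $(h_n)$ converges in norm for every choice of $H,V_1,\dots,V_k$ and $h_0$. The limit is then the projection of $h_0$ on $\bigcap_iV_i$.

A *round* is a stretch of consecutive steps in which every index occurs. Its *length* is the number of its steps after immediate repetitions are merged. A *sweep* is a round of length $k$. For $k=3$, every round contains a sweep.

For a nondecreasing $g:\mathbb N\to\mathbb N$, let $\mathcal O(g)$ be the class of orders such that, for all large $n$, the steps $n+1,\dots,n+g(n)$ contain a sweep. We ask for which $g$ all orders in $\mathcal O(g)$ are convergent. For every $k\ge3$, the answer is

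(2) $$\sum_n\frac1{n\sqrt{g(n)}}=\infty.$$

So one sweep in every $(\log n)^2$ steps is enough, and one in every $(\log n)^{2+\varepsilon}$ steps is not.

**2. Motivations.** The question arises in three related settings.

2.1. *Products of projections.* Periodic orders are convergent (Halperin [9]). Amemiya and Andô [2] proved that $(h_n)$ converges weakly for every order, and asked whether it converges in norm. Sakai [18] gave a positive answer when the rounds recur with bounded gaps. The answer is negative in general, as shown by Paszkiewicz [17] for five subspaces and by Kopecká and Müller [12] for three; see also [13]. In those examples an index is left out for very long stretches, whose lengths come from successive limiting arguments.

The weakest sufficient condition known to us is due to Melo, da Cruz Neto and de Brito [16]; see also Thimm [19]. It requires, essentially, disjoint rounds of bounded length at times $n_1<n_2<\cdots$ with $\sum_r1/n_r=\infty$. For the class $\mathcal O(g)$, this means $\sum_n1/(ng(n))=\infty$. Theorem 3.1 weakens this to (2), and Theorem 3.2 shows that no further weakening is possible.

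2.2. *Iterated conditional expectations.* On a probability space $(\Omega,\mathcal F,P)$, let $\mathcal N$ be the class of events of probability 0 or 1. Given sub-$\sigma$-fields $\mathcal A_1,\dots,\mathcal A_k$, write
$$\overline{\mathcal A_i}=\sigma(\mathcal A_i\cup\mathcal N),\qquad \mathcal D=\bigcap_i\overline{\mathcal A_i},\qquad E_i=E(\cdot\mid\mathcal A_i).$$
The $E_i$ are orthogonal projections in $L_2(P)$, and their ranges intersect in $L_2(\mathcal D)$. For periodic orders and $\phi\in L_2(P)$, the iterates $E_{i_n}\cdots E_{i_1}\phi$ converge almost surely to $E(\phi\mid\mathcal D)$; see [4, 6]. For arbitrary orders, they converge in norm on purely atomic spaces, but not on general ones; see [1, 14]. Condition (2) turns out to be the exact requirement for norm convergence here as well.

2.3. *The $k$-component Gibbs sampler.* Let $\Omega$ be a product of $k$ measurable spaces, and let $\mathcal A_i$ be generated by all coordinates except the $i$th. At step $n$, the Gibbs sampler redraws coordinate $i_n$ from its conditional law given the others. Its link with iterated conditional expectations is developed in [7].

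Berti, Pratelli and Rigo [3] proved that the two-component sampler obeys the strong law of large numbers exactly when $\mathcal D=\mathcal N$. They also proved that this condition is equivalent to convergence in total variation when $P$ has a density with respect to a product measure, and they noted that their results extend to $k$ components.

With three or more components one must also choose an order. For finite spaces and strictly positive $P$, every order works (Geman and Geman [8]). Periodic and random scans have been compared in some detail; see [5, 10]. Here we determine how irregular the order may be if $\mathcal D=\mathcal N$ is to remain the only condition on $P$.

Section 3 treats Hilbert spaces. Its main results are Theorem 3.2 and Corollary 3.3. Section 4 treats the Gibbs sampler, first for arbitrary $P$ (Theorem 4.1) and then for $P$ with a density (Theorem 4.2).

**3. General results.** We first state the results and prove the sufficient condition. The counterexample occupies the other two subsections.

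3.1. *Necessary and sufficient conditions.* Let $W_j=\{2^j+1,\dots,2^{j+1}\}$ for $j\ge0$, and denote by $|R|$ the length of a round $R$. Let $\nu_j$ be the largest value of $\sum_R1/|R|$ over all families of disjoint rounds contained in $W_j$. Put $\nu_j=0$ if $W_j$ contains no round.

THEOREM 3.1. *An order is convergent provided $\sum_j\sqrt{\nu_j/2^j}=\infty$.*

PROOF. We may assume $h_0\perp\bigcap_iV_i$ and $h_1=h_0$. Put
$$\eta_j=\sum_{n\in W_j}\|h_{n-1}-h_n\|^2,\qquad\rho_j=\sqrt{\eta_j}\,\sum_{r\le j}2^{(r-j)/2}\sqrt{\eta_r}.$$
Since $\|h_{n-1}-h_n\|^2=\|h_{n-1}\|^2-\|h_n\|^2$, the $\eta_j$ are summable. By Young's inequality, so are the $\rho_j$. The hypothesis therefore gives a subsequence of indices $j$, with $\nu_j>0$, along which
$$\delta_j:=\rho_j\sqrt{2^j/\nu_j}\to0.$$

Fix such a $j$. By the definition of $\nu_j$, some round $R\subset W_j$ satisfies
$$|R|\sum_{n\in R}\|h_{n-1}-h_n\|^2\le\eta_j/\nu_j.$$
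Let $m+1$ be its first step. During $R$ the sequence visits every $V_i$ and makes at most $|R|$ nonzero moves. Hence
$$\operatorname{dist}(h_m,V_i)^2\le\eta_j/\nu_j\le\delta_j\qquad\text{for all }i,$$
where we used $\eta_j\le\rho_j$ and $\nu_j\ge2^{-j}$. Since $h_{n-1}-h_n\perp V_{i_n}$, we also get
$$|\langle h_m,h_0-h_m\rangle|\le\sqrt{\eta_j/\nu_j}\sum_{n\le m}\|h_{n-1}-h_n\|\le\sqrt{\eta_j/\nu_j}\,\sum_{r\le j}2^{r/2}\sqrt{\eta_r}=\delta_j.$$

Along the subsequence, any weak cluster point of $h_m$ lies in $\bigcap_iV_i$ and is orthogonal to it. So $h_m\to0$ weakly, and $\|h_m\|^2\le\langle h_m,h_0\rangle+\delta_j\to0$. As $\|h_n\|$ is nonincreasing, $h_n\to0$. $\square$

THEOREM 3.2. *Let $k\ge3$, and let $g_j$ be positive integers with $\sum_jg_j^{-1/2}<\infty$. There is an order which is not convergent, although the steps $n+1,\dots,n+g_j$ contain a sweep for all large $j$ and all $n\in W_j$.*

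COROLLARY 3.3. *Let $k\ge3$ and let $g$ be nondecreasing. All orders in $\mathcal O(g)$ are convergent if and only if condition (2) holds.*

PROOF. Condition (2) is equivalent to $\sum_jg(2^j)^{-1/2}=\infty$. For an order in $\mathcal O(g)$ and large $j$, the set $W_j$ contains $\lfloor2^j/g(2^{j+1})\rfloor$ disjoint sweeps. Thus
$$\sqrt{k\nu_j/2^j}\ge g(2^{j+1})^{-1/2}-2^{-j/2},$$
and Theorem 3.1 applies under (2). If (2) fails, use Theorem 3.2 with $g_j=g(2^j)$. $\square$

3.2. *Energy and resistance.* Let $T$ be a self-adjoint operator on $H$ with $0\le T\le I$. Its *energy* is
$$D_T(h)=\langle h,h-Th\rangle.$$
The square root of $D_T$ is a seminorm bounded by the norm of $H$, and
$$\|h-Th\|^2\le D_T(h)\le\|h\|^2-\|Th\|^2.$$
Also, $D_{\Pi_i}(h)=\operatorname{dist}(h,V_i)^2$.

Let $F$ be a bounded linear map from $H$ into a Hilbert space. Its *resistance* $R_T(F)$ is the least $\rho\in[0,\infty]$ such that $|Fh|^2\le\rho D_T(h)$ for all $h$. The square root of $R_T$ is subadditive in $F$. A vector $u\in H$ is identified with the map $\langle u,\cdot\rangle$.

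For operators $T_1,\dots,T_r$ as above, put
$$[T_1,\dots,T_r]=T_1\cdots T_r\,T_r\cdots T_1.$$
This operator is again self-adjoint and lies between $0$ and $I$.

LEMMA 3.4. *The following hold for all $h,h',u,v\in H$.*

(i) *If $T=[T_1,\dots,T_r]$, then $D_T\le4\sum_lD_{T_l}$, and $R_T(F)\le l\,R_{T_l}(F)$ for each $l$.*

(ii) *For each integer $r\ge1$,*
$$D_{T^r}(h)\le2\|h-h'\|^2+2rD_T(h'),\qquad R_{T^r}(F)\le\|F\|^2+R_T(F)/r.$$

(iii) $\|Th-v\|^2\le\|h-u\|^2+3D_T(v)+2R_T(u-v)$.

PROOF. (i) Let $z_0=h$, $z_l=T_lz_{l-1}$ and $\varepsilon_l=\|z_{l-1}\|^2-\|z_l\|^2$. Then $D_T(h)=\sum_l\varepsilon_l$ and $\|z_{l-1}-z_l\|^2\le D_{T_l}(z_{l-1})\le\varepsilon_l$. Hence
$$D_T(h)\le2\langle h,h-z_r\rangle=2\sum_l\langle h,(I-T_l)z_{l-1}\rangle\le2\sum_l\sqrt{D_{T_l}(h)\varepsilon_l}.$$
The first claim follows by Cauchy–Schwarz. The second follows from
$$\sqrt{D_{T_l}(h)}\le\sqrt{D_{T_l}(z_{l-1})}+\|h-z_{l-1}\|\le\sum_{j\le l}\sqrt{\varepsilon_j}\le\sqrt{lD_T(h)}.$$

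(ii) For $\lambda\in[0,1]$ and $b=r(1-\lambda)$, one has $b/(1+b)\le1-\lambda^r\le b$. The upper bound gives $D_{T^r}\le rD_T$, and hence the first claim. For the second, let $z=(I+r(I-T))^{-1}h$. The lower bound and the spectral theorem give
$$\|h-z\|^2+rD_T(z)\le D_{T^r}(h).$$
Now apply Cauchy–Schwarz to $|Fh|\le\|F\|\,\|h-z\|+\sqrt{R_T(F)D_T(z)}$.

(iii) Let $z=h-v$ and $\rho=R_T(u-v)$, which we may assume finite. Since $Th-v=Tz-(I-T)v$ and $D_T(Tz)\le D_T(z)$,
$$\|Th-v\|^2\le\|z\|^2-D_T(z)+2\sqrt{D_T(z)D_T(v)}+D_T(v).$$
Moreover, $\|z\|^2\le\|h-u\|^2+2\sqrt{\rho D_T(z)}$. Insert this bound and maximize over the value of $D_T(z)$. $\square$

3.3. *The counterexample.* We turn a unit vector from $e_s$ to an orthogonal vector $e_{s+1}$ in $N_s$ small moves, at a total cost of order $1/N_s$, and then repeat. This scheme, and the idea of imitating many projections by words in a few, come from [12, 13, 17]. The difficulty is to carry it out while making a sweep every $O(N_s^2)$ steps.

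Two devices make this possible. The $N_s$ moves are encoded by the root-to-leaf paths of a binary tree, so that different moves share most of their cost. A filter with two time scales then lets three projections act strongly on one chosen group of edges, and $N_s^2$ times more weakly on all the others.

Below, $\lesssim$ and $\asymp$ hide constants that depend only on $k$.

PROOF OF THEOREM 3.2. *Step 1: parameters.* Choose $c_j\ge j^{-2}$ with $\sum_jc_j<\infty$ and $c_j\sqrt{g_j}\to\infty$. Let $N_s=2^{L_s}$ be the largest power of 2 not exceeding $(\sum_j2^{-|s-j|}c_j)^{-1}$. Then $N_s\to\infty$ and

(3) $$\sum_s\frac1{N_s}<\infty,\qquad N_s\le s^2,\qquad\frac12\le\frac{N_{s+1}}{N_s}\le2,\qquad N_s\le\frac{2^{|s-j|}}{c_j}.$$

For $1\le m\le2L_s$, put
$$G_s=N_s^2,\qquad d_s=2^sN_s^{-5},\qquad a_{s,m}=G_s^m,\qquad b_{s,m}=d_sG_s^{-m}.$$
These are all powers of 2. We use only *stages* $s\ge s_0$, with $s_0$ large. Since $G_s^{2L_s}=2^{O(\log^2s)}$, we may assume that

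(4) $$G_s\,a_{s',m'}\le b_{s,m}\qquad\text{for all }m,m'\text{ and }|s-s'|\le1.$$

In particular, $G_s\le a_{s,m}\le b_{s,m}\le d_s/G_s$. The subscript $s$ is dropped when the stage is clear.

*Step 2: the subspaces.* In stage $s$, let
$$\omega_t=\Big(\cos\frac{\pi t}{2N},\ \sin\frac{\pi t}{2N}\Big),\qquad\bar\omega_t=\frac{\omega_t+\omega_{t+1}}2.$$
Note that $\omega_t-\omega_{t+1}\perp\bar\omega_t$ and $|\omega_t-\omega_{t'}|\le2|t-t'|/N$.

Consider the binary strings $\sigma$ with $1\le|\sigma|\le L$. Those of length $L$ are the *leaves*, and are identified with the integers $0,\dots,N-1$ through binary expansion. Let $\sigma^-$ be $\sigma$ with its last digit removed. If $|\sigma|=l$ and the last digit is $\epsilon$, the *mode* of $\sigma$ is $m=2l-\epsilon$. Let $J_{s,m}$ be the Euclidean sum of one copy of $\mathbb R^2$ for each string of mode $m$.

A vector $x$ of the Hilbert space $H'$ has the following coordinates, for each $s\ge s_0$:

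- a real number $x_s$;
- two vectors $Y_{s,\sigma},Y'_{s,\sigma}\in\mathbb R^2$ for each string $\sigma$, with $Y_{s,t}\in\mathbb R\bar\omega_t$ for each leaf $t$;
- two vectors $p_{s,m},q_{s,m}\in J_{s,m}$ for each mode $m$.

The norm is given by
$$\|x\|^2=\sum_s\Big\{x_s^2+\sum_\sigma\big(N_s^{-3}|Y_{s,\sigma}|^2+N_s^4|Y'_{s,\sigma}|^2\big)+\sum_m\big(a_{s,m}|p_{s,m}|^2+b_{s,m}|q_{s,m}|^2\big)\Big\}.$$
Let $e_s$ be the unit vector of the coordinate $x_s$. The coordinates $Y'$ are there only for use in Section 4.

Put $Y_{s,\varnothing}=(x_s,x_{s+1})$ and define
$$\Delta_{s,\sigma}x=Y_{s,\sigma}-Y_{s,\sigma^-}+Y'_{s,\sigma},\qquad\Lambda_{s,m}x=\bigg(\sqrt{\frac{|\sigma|^7}{d_sN_s^4}}\ \Delta_{s,\sigma}x\bigg)_{\sigma\text{ of mode }m}\in J_{s,m}.$$
Since $L^7\lesssim N$, the sum $\sum_m|\Lambda_{s,m}x|^2$ is at most a constant times $1/d_s$ times the squared norm of the coordinates it involves. In particular, $\|\Lambda_{s,m}\|^2\lesssim1/d_s$.

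For even $s$, let
$$\alpha_1^{s,m}x=\Lambda_{s,m}x-p_{s,m},\qquad\alpha_2^{s,m}x=p_{s,m}-q_{s,m},\qquad\alpha_3^{s,m}x=q_{s,m}.$$
For odd $s$, use the same formulas with the indices 1 and 3 interchanged. Collecting all pairs $(s,m)$ gives three maps $\alpha_i:H'\to J=\bigoplus_{s,m}J_{s,m}$ with $\|\alpha_i\|\lesssim1$.

Finally, let $H=H'\oplus J\oplus J\oplus J$, with elements $h=(x,y_1,y_2,y_3)$. We regard $H'$ as a subspace of $H$, and we extend maps on $H'$ to $H$ by ignoring the $y_i$. With indices taken modulo 3, put
$$V_i=\{h:\ y_i=0,\ y_{i-1}=\alpha_{i-1}x\},\qquad i=1,2,3.$$
If $k>3$, put $V_4=\cdots=V_k=H$.

*Step 3: the order.* We build words in the projections, and use the same symbol for a word and its product. In stage $s$, let
$$B_i=\big[\Pi_{i+2},[\Pi_i,\Pi_{i+1}]^{G}\big],\qquad i=1,2,3.$$
If $k>3$, write the letters $\Pi_4,\dots,\Pi_k$ in front of $B_i$, which does not change the product. The word $B_i$ then has $8G+k-1$ letters, and its first $k$ letters form a sweep.

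Fix a mode $m$, and write $l=\lceil m/2\rceil$, $a=a_{s,m}$ and $b=b_{s,m}$. For even $s$, let
$$U=\big[B_1^{a/G},B_2^{a/G}\big],\qquad U'=\big[U^{b/a},B_3^{b/G}\big],\qquad M_m=(U')^{r},\qquad r=\Big\lceil\frac d{l^2b}\Big\rceil.$$
For odd $s$, interchange $B_1$ and $B_3$. Since $d/b\ge G\ge L^2$, we have $rb\asymp d/l^2$.

For a leaf $t$, let $t|l$ be the string of its first $l$ digits, and let $m_l$ be the mode of $t|l$. Put
$$Z_{s,t}=[M_{m_1},\dots,M_{m_L}]^{N^4}.$$
The order consists of the words $Z_{s,0},\dots,Z_{s,N_s-1}$, for $s=s_0,s_0+1,\dots$ in turn.

The words $U$, $U'$, $M_m$ and $Z_{s,t}$ have $\asymp a$, $\asymp b$, $\asymp d/l^2$ and $\asymp dN^4=2^s/N$ letters, respectively. So stage $s$ has $\asymp2^s$ letters. Thus, for large $j$, each step $n\in W_j$ belongs to a stage $s$ with $|s-j|\lesssim1$.

The order is a concatenation of words $B_i$, so the steps $n+1,\dots,n+8G_s+2k$ contain a sweep. By (3), $G_s\lesssim c_j^{-2}=o(g_j)$. The order therefore has the required sweeps.

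*Step 4: the words $B_i$.* For $x\in H'$ and each mode $m$ of the current stage $s$, we claim that

(5) $$D_{B_i}(x)\lesssim G|\alpha_ix|^2+\sum_{j=1}^3|\alpha_jx|^2,\qquad R_{B_i}(\alpha_i^{s,m})\lesssim\frac1G.$$

Take $i=1$, the other cases being cyclic shifts. We have $D_{\Pi_3}(x)\le|\alpha_2x|^2$. The point $h'=(x,0,0,\alpha_3x)$ belongs to $V_1$ and lies within $|\alpha_1x|$ of $V_2$. Lemma 3.4(i) and (ii), used with this $h'$, give the first bound.

For any $h\in H$,
$$|\alpha_1x|\le|y_1|+|y_1-\alpha_1x|\lesssim\operatorname{dist}(h,V_1)+\operatorname{dist}(h,V_2).$$
So $R_{[\Pi_1,\Pi_2]}(\alpha_1^{s,m})\lesssim1$. Also, $\|\alpha_i^{s,m}\|^2\lesssim1/a_{s,m}\le1/G$ for each $i$. The second bound now follows from Lemma 3.4(ii) and (i).

*Step 5: the words $M_m$.* Let $x\in H'$ have all its coordinates $p$ and $q$ equal to zero. Write $\lambda_{s',m'}=\Lambda_{s',m'}x$ and $\Sigma=\sum_{s',m'}|\lambda_{s',m'}|^2$. Suppose that $\lambda_{s',m'}=0$ whenever $|s'-s|\ge2$. We claim that

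(6) $$D_{M_m}(x)\lesssim\frac d{l^2}\Big(|\lambda_{s,m}|^2+\frac\Sigma G\Big),\qquad R_{M_m}(\Lambda_{s,m})\lesssim\frac{l^2}d.$$

By symmetry, let $s$ be even. We begin with the resistance, and abbreviate $\beta_i=\alpha_i^{s,m}$. Then $\beta_1+\beta_2+\beta_3=\Lambda_{s,m}$, and
$$\|\beta_1\|^2+\|\beta_2\|^2\lesssim1/a,\qquad\|\beta_1+\beta_2\|^2+\|\beta_3\|^2\lesssim1/b.$$
From (5) and Lemma 3.4 we obtain, in succession,
$$R_U(\beta_1+\beta_2)\lesssim\frac1a,\qquad R_{U^{b/a}}(\beta_1+\beta_2)\lesssim\frac1b,\qquad R_{B_3^{b/G}}(\beta_3)\lesssim\frac1b,\qquad R_{U'}(\Lambda_{s,m})\lesssim\frac1b.$$
Hence $R_{M_m}(\Lambda_{s,m})\lesssim1/d+1/(rb)\lesssim l^2/d$.

For the energy, we define three modifications of $x$.

- To get $x^{(1)}$ from $x$, set $p_{s',m'}=\lambda_{s',m'}$ for $s'=s\pm1$ and all $m'$. Then $\alpha_3x^{(1)}=0$. By (4), $\|x-x^{(1)}\|^2\le b\Sigma/G$.
- To get $x^{(2)}$ from $x$, set $p_{s,m'}=q_{s,m'}=\lambda_{s,m'}$ for all $m'>m$. Then $\alpha_2x^{(2)}=0$. Since $a_{s,m'}\le b_{s,m'}\le b/G$ for these $m'$, we have $\|x-x^{(2)}\|^2\le2b\Sigma/G$.
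- To get $x^{(3)}$ from $x^{(2)}$, set $p_{s,m'}=\lambda_{s,m'}$ for all $m'<m$. Then $|\alpha_1x^{(3)}|=|\lambda_{s,m}|$, because $\alpha_1$ reads only the coordinates $q$ in the odd stages. Since $a_{s,m'}\le a/G$ for these $m'$, we have $\|x^{(2)}-x^{(3)}\|^2\le a\Sigma/G$.

At each of the three points, $\sum_j|\alpha_j(\cdot)|^2\le3\Sigma$. By (5) and Lemma 3.4(ii), with $h'=x^{(1)},x^{(2)},x^{(3)}$ respectively,
$$D_{B_3^{b/G}}(x)\lesssim\frac{b\Sigma}G,\qquad D_{B_2^{a/G}}(x^{(2)})\lesssim\frac{a\Sigma}G,\qquad D_{B_1^{a/G}}(x^{(2)})\lesssim a\Big(|\lambda_{s,m}|^2+\frac\Sigma G\Big).$$
The last two bounds give $D_U(x^{(2)})\lesssim a(|\lambda_{s,m}|^2+\Sigma/G)$. Lemma 3.4(ii) with $h'=x^{(2)}$, followed by (i), then gives
$$D_{U'}(x)\lesssim b\big(|\lambda_{s,m}|^2+\Sigma/G\big).$$
Since $D_{M_m}\le rD_{U'}$, claim (6) follows.

*Step 6: the words $Z_{s,t}$.* Let $u_t\in H'$ have $(x_s,x_{s+1})=\omega_t$ and all other coordinates zero. Thus $u_0=e_s$ and $u_N=e_{s+1}$. Fix a leaf $t$, and write $T=[M_{m_1},\dots,M_{m_L}]$ and $Z=Z_{s,t}=T^{N^4}$. We claim that

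(7) $$\|Zh-u_{t+1}\|^2\le\|h-u_t\|^2+C/N^2\qquad\text{whenever }\|h\|\le1,$$

where $C$ depends only on $k$.

By (6) and the definition of $\Lambda_{s,m}$, we have $R_{M_{m_l}}(\Delta_{s,t|l})\lesssim N^4l^{-5}$. So $R_T(\Delta_{s,t|l})\lesssim N^4l^{-4}$, by Lemma 3.4(i). Adding square roots gives
$$R_T\Big(\sum_{l=1}^L\Delta_{s,t|l}\Big)\lesssim N^4.$$
The sum telescopes to $Y_{s,t}-Y_{s,\varnothing}+\sum_lY'_{s,t|l}$. Take its inner product with $\omega_{t+1}-\omega_t$, which is orthogonal to $Y_{s,t}$ and has length at most $2/N$. The result is the linear functional given by a vector $u_t-u_{t+1}+\zeta$, where $\zeta$ comes from the coordinates $Y'$ and $\|\zeta\|^2\le4L/N^6$. By Lemma 3.4(ii),

(8) $$R_Z(u_t+\zeta-u_{t+1})\lesssim N^{-2},\qquad\|\zeta\|\lesssim N^{-2}.$$

Next we bound $D_Z(u_{t+1})$. For a string $\sigma$, let $t(\sigma)$ be the leaf obtained from $t$ by replacing its first $|\sigma|$ digits with $\sigma$. Define $x\in H'$ by
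$$(x_s,x_{s+1})=\bar\omega_t,\qquad Y_{s,\sigma}=\bar\omega_{t(\sigma)},$$
with all other coordinates zero. This respects the constraint at the leaves. There are fewer than $2N$ strings, so $\|u_{t+1}-x\|^2\lesssim N^{-2}$.

Let $|\sigma|=l$. If the last digit of $\sigma$ equals the $l$th digit of $t$, then $\Delta_{s,\sigma}x=0$. Hence $\Lambda_{s,m_l}x=0$ for every $l$. Otherwise, $t(\sigma)$ and $t(\sigma^-)$ differ by $N2^{-l}$, and $|\Delta_{s,\sigma}x|\le2^{1-l}$.

In the stages $s\pm1$, only the two strings of length 1 have $\Delta x\ne0$, and for them $|\Delta x|\le1$. In all other stages, $\Delta x=0$. Since $d_{s\pm1}N_{s\pm1}^4\asymp dN^4$ by (3), the quantity $\Sigma$ of Step 5 satisfies
$$\Sigma\lesssim\frac1{dN^4}\Big(1+\sum_ll^7\,2^l\,4^{-l}\Big)\lesssim\frac1{dN^4}.$$
By (6) and Lemma 3.4(i),
$$D_T(x)\lesssim\sum_l\frac d{l^2}\,\frac\Sigma G\lesssim\frac1{N^4G}.$$
Lemma 3.4(ii), with $h'=x$, now gives $D_Z(u_{t+1})\lesssim N^{-2}+G^{-1}\lesssim N^{-2}$. Combining this bound with (8), and using Lemma 3.4(iii) with $u=u_t+\zeta$ and $v=u_{t+1}$, proves (7).

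*Step 7: conclusion.* Take $s_0$ so large that $C\sum_{s\ge s_0}1/N_s\le1/4$, and let $h_0=e_{s_0}$. Stage $s$ consists of $N_s$ words, each satisfying (7). So, at the end of stage $s$, the vector $h_n$ lies within $1/2$ of $e_{s+1}$. Distinct vectors $e_s$ are at distance $\sqrt2$ from one another. Hence $(h_n)$ is not a Cauchy sequence. $\square$

**4. The $k$-component Gibbs sampler.** Let $(\Omega,\mathcal F)$ be the product of measurable spaces $(\mathcal X_i,\mathcal U_i)$, $i=1,\dots,k$. Let $\mathcal A_i$, $\mathcal D$ and $E_i$ be as in Section 2. We assume that each coordinate has a regular conditional distribution given the others, and denote by $K_i$ the kernel that redraws coordinate $i$ from it. For a finite word $w=(i_1,\dots,i_n)$, put $K_w=K_{i_1}\cdots K_{i_n}$. The total variation norm of a signed measure is denoted by $\|\cdot\|$.

Suppose that the initial law $Q$ has density $\phi$ with respect to $P$. The law $Q_n$ after $n$ steps then satisfies

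(9) $$\frac{dQ_n}{dP}=E_{i_n}\cdots E_{i_1}\phi.$$

If $F\in\mathcal D$ and $0<P(F)<1$, the law $P(\cdot\mid F)$ is preserved by every $K_i$. So $\mathcal D=\mathcal N$ is necessary for convergence to $P$, whatever the order.

THEOREM 4.1. *Let $k\ge3$ and let $g$ be nondecreasing.*

(a) *If condition (2) holds and $\mathcal D=\mathcal N$, then $\|Q_n-P\|\to0$ for every $Q\ll P$ and every order in $\mathcal O(g)$.*

(b) *If condition (2) fails, there are a Gaussian law $P$ with $\mathcal D=\mathcal N$, a Gaussian law $Q$ equivalent to $P$, and an order in $\mathcal O(g)$, such that $\inf_n\|Q_n-P\|>0$.*

PROOF. (a) By Corollary 3.3, $E_{i_n}\cdots E_{i_1}\phi\to\int\phi\,dP$ in $L_2(P)$ for each $\phi\in L_2(P)$. By approximation, the same holds in $L_1(P)$ for each $\phi\in L_1(P)$. Now use (9).

(b) We pass from projections to conditional expectations through a Gaussian process, as in [1, 14]. We must also check that the resulting $\sigma$-fields come from coordinates. Take the subspaces and the order of Section 3.3, with $g_j=g(2^j)$. Put
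$$H_1=V_2\cap V_3,\qquad H_2=V_1\cap V_3,\qquad H_3=V_1\cap V_2.$$
We first show that

(10) $$V_i\text{ is the closed span of the }H_j\text{ with }j\ne i,\qquad i=1,2,3.$$

Any three finitely supported elements of $J$ are the values of $\alpha_1,\alpha_2,\alpha_3$ at some $x\in H'$. Indeed, these values determine $q_{s,m}$, $p_{s,m}$ and $\Lambda_{s,m}x$, and the last can be matched by using only the coordinates $Y'$.

Now let $h=(x,0,y_2,\alpha_3x)\in V_1$, with $x$ and $y_2$ finitely supported. Such vectors are dense in $V_1$. Choose $x'$ with $\alpha_1x'=\alpha_1x$, $\alpha_2x'=y_2$ and $\alpha_3x'=0$. Then
$$h=(x',0,y_2,0)+(x-x',0,0,\alpha_3x)\in H_2+H_3.$$
This proves (10) for $i=1$, and the other cases are the same. Note also that $V_1+V_2+V_3=H$.

Let $V_0=V_1\cap V_2\cap V_3$, and let $\xi$ be an isonormal Gaussian process on $H\ominus V_0$. For $j=1,2,3$, let $X_j$ be the sequence of values of $\xi$ on an orthonormal basis of $H_j\ominus V_0$. For $j>3$, let $X_j$ be constant. Define $P$ as the law of $(X_1,\dots,X_k)$.

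Up to null sets, these coordinates generate the same $\sigma$-field as $\xi$. By (10), $\mathcal A_i$ is generated by $\xi(h)$, $h\in V_i\ominus V_0$. For $h\perp V_0$, put $\phi_h=\exp(\xi(h)-\|h\|^2/2)$. These functions span a dense subspace of $L_2(P)$ and satisfy
$$E_i\phi_h=\phi_{\Pi_ih};$$
see [11]. By Theorem 3.1, $(\Pi_1\Pi_2\Pi_3)^nh\to0$, so that $(E_1E_2E_3)^n\phi_h\to1$ in $L_2(P)$. Hence $(E_1E_2E_3)^n$ converges strongly to the expectation. As it fixes all $\mathcal D$-measurable functions, $\mathcal D=\mathcal N$.

Finally, let $h_0$ be the component of $e_{s_0}$ orthogonal to $V_0$, and let $Q$ have density $\phi_{h_0}$. The sequence (1) does not converge, so its norms decrease to a positive limit. By (9), $Q_n$ has density $\phi_{h_n}$. Therefore
$$\|Q_n-P\|=4\Phi(\|h_n\|/2)-2,$$
where $\Phi$ is the standard normal distribution function. This stays bounded away from zero. $\square$

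In the same example, $E_{i_n}\cdots E_{i_1}\xi(h_0)=\xi(h_n)$. So these iterated conditional expectations do not even converge in probability.

The next result shows that such an example must be singular. It extends Theorem 4.5 of [3] to all orders, and the convergence theorem of [8] to general spaces.

THEOREM 4.2. *Suppose that each $\mathcal U_i$ is countably generated and that $P\ll\mu_1\times\cdots\times\mu_k$, where the $\mu_i$ are $\sigma$-finite. Then $\mathcal D=\mathcal N$ if and only if there is a set $S\in\mathcal F$ with $P(S)=1$ such that*
$$\|K_{i_1}\cdots K_{i_n}(x,\cdot)-P\|\to0\qquad\textit{for every }x\in S\textit{ and every order}.$$

PROOF. The "if" part follows from the remark after (9). For the converse, we may take the $\mu_i$ to be probability measures. Let $f$ be the density of $P$. Changing the versions of the $K_i$ alters the countably many kernels $K_w$ only for $x$ in a null set. So we may assume that $K_i$ draws coordinate $i$ from the normalized section of $f$, and from $\mu_i$ if the section cannot be normalized.

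If $w$ is a round, each coordinate is redrawn at least once from a density. Hence $K_w(x,\cdot)\ll\mu_1\times\cdots\times\mu_k$. By stationarity, $K_w(x,\{f=0\})=0$ for almost all $x$. Thus the set
$$S=\{x:K_w(x,\cdot)\ll P\text{ for every round }w\}$$
has probability one.

For kernels that preserve $P$, define
$$d(K,K')=\int\|K(x,\cdot)-K'(x,\cdot)\|\,P(dx).$$
Then $d(KL,K'L')\le d(K,K')+d(L,L')$. Let $\mathcal W_r$ be the set of words that can be cut into $r$ rounds. We prove by induction on $k$, *without* assuming $\mathcal D=\mathcal N$, that

(11) $$\sup_{v,w\in\mathcal W_r}d(K_v,K_w)\to0\qquad\text{as }r\to\infty.$$

For $k=1$ all nonempty words have the same kernel. Let $k\ge2$, and let $A$ be a nonempty proper subset of $\{1,\dots,k\}$. Given the coordinates outside $A$, the kernels $K_i$ with $i\in A$ form the Gibbs sampler of a law with a density on fewer than $k$ coordinates. By the induction hypothesis and dominated convergence, (11) holds for words in the alphabet $A$, with rounds taken relative to $A$.

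If $|A|\ge2$, a word in $A$ that cannot be cut into $r$ such rounds is a concatenation of at most $2r$ words, each using a proper subset of $A$. Induction on $|A|$ then shows that the kernels of all words in $A$ form a totally bounded set for $d$.

Consider the rounds that cease to be rounds when their first letter is removed, together with those that cease to be rounds when their last letter is removed. Each consists of a word in a proper subset and one more letter. So their kernels $K$ form a totally bounded set. These kernels have densities with respect to $P$, and on them $d$ is the distance of $L_1(P\times P)$. Given $\varepsilon>0$, there is therefore a finite measurable partition $\mathcal G$ of $\Omega$ such that
$$d(K,\Gamma K\Gamma)\le\varepsilon\qquad\text{for all such }K,$$
where $\Gamma$ is the kernel of conditional expectation given $\mathcal G$.

A word $w\in\mathcal W_2$ begins and ends with two disjoint rounds of this kind. Thus $K_w$ is within $2\varepsilon$ of a kernel of the form $\Gamma L\Gamma$, and so

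(12) $$d(K_w,\Gamma K_w\Gamma)\le4\varepsilon\qquad\text{for all }w\in\mathcal W_2.$$

Next, let $\phi$ be bounded with $E(\phi\mid\mathcal D)=0$. By (12), the closure $\mathcal C$ of $\{K_w\phi:w\in\mathcal W_2\}$ in $L_2(P)$ is compact. The function
$$\theta(\psi)=\|\psi\|_2-\sup_{v\in\mathcal W_1}\|K_v\psi\|_2$$
is continuous. If $\psi\in\mathcal C$ and $\psi\ne0$, then $\psi$ is not fixed by all the $E_i$. In the product $K_v\psi$, the first factor that moves $\psi$ lowers the norm to at most
$$\max\{\|E_i\psi\|_2:E_i\psi\ne\psi\}<\|\psi\|_2.$$
Hence $\theta(\psi)>0$. By compactness, $\theta$ is bounded away from zero on $\{\psi\in\mathcal C:\|\psi\|_2\ge\delta\}$, for each $\delta>0$. After the first two rounds, each further round thus lowers the norm by a fixed amount until it falls below $\delta$. It follows that, for every bounded $\phi$,

(13) $$\sup_{w\in\mathcal W_r}\|K_w\phi-E(\phi\mid\mathcal D)\|_2\to0.$$

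Now
$$d(\Gamma K_v\Gamma,\Gamma K_w\Gamma)=\sum_{F,F'\in\mathcal G}\Big|\int_F(K_v-K_w)I_{F'}\,dP\Big|.$$
So (12) and (13) imply (11), which completes the induction.

If $\mathcal D=\mathcal N$, the same two facts give
$$\sup_{w\in\mathcal W_r}\int\|K_w(x,\cdot)-P\|\,P(dx)\to0.$$
Consequently, $\|Q_n-P\|\to0$ for every $Q\ll P$ and every order. For $x\in S$, the law of the sampler after its first round is such a $Q$. $\square$

Two remarks delimit what has been proved.

REMARK 4.3 (Rounds in place of sweeps). Suppose only that each index occurs among the steps $n+1,\dots,n+g(n)$, for all large $n$. For $k=3$ this is the class $\mathcal O(g)$, so (2) is the exact condition. For $k\ge4$, condition (2) is still necessary by Theorem 3.2. Theorem 3.1 shows that $\sum_n1/(ng(n))=\infty$ is sufficient. We do not know the exact condition in that case.

REMARK 4.4 (Individual orders). Corollary 3.3 and Theorem 4.1 characterize classes of orders. A particular order with much rarer sweeps may still be convergent because of its special pattern. The results of Section 3 concern convergence in norm, and we make no claim about almost sure convergence of iterated conditional expectations under (2).
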